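\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
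\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[The Rankin--Selberg Selmer sheaf]{The support of the Rankin--Selberg Selmer sheaf, without Kolyvagin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham, Gulotta and Xu proved that the Selmer sheaf of a Coleman family convolved with a fixed modular form is supported on the zeros of the $p$-adic $L$-function. We give a short proof, in which the Euler system machine is replaced by the reciprocity law of class field theory and one commutator. It uses only the Beilinson--Flach classes of conductor $1$ and of prime conductor, for a single pair of $p$-stabilisations. The proof needs fewer hypotheses than the original, and it allows both forms to vary.
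\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Beilinson--Flach classes of \cite{LLZ} and \cite{KLZ} form an Euler system for the tensor product of the Galois representations of two modular forms. Loeffler and Zerbes \cite{LZ} deformed these classes along Coleman families and related them to Urban's three-variable $p$-adic $L$-function $L_p$ \cite{Urban, AI}. On the algebraic side, the Selmer complexes of Nekov\'a\v{r} \cite{Nek} and Pottharst \cite{Pot} give a coherent sheaf $\cS$ on the domain of $L_p$.

Graham, Gulotta and Xu \cite{GGX} showed that, once the second family is specialised to a classical form, $\cS$ is supported on the zeros of $L_p$. Their proof passes through Kolyvagin's derivative classes, although the conclusion is only that certain vector spaces vanish. One may therefore ask:
\begin{itemize}
\item How much of the theory of Euler systems is needed to control the support of $\cS$?
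\end{itemize}
We show that the norm relation from prime conductor to conductor $1$ is enough.

\subsection{Summary of results}\label{summary}

Let $p\geq5$ be a prime and $N$ an integer prime to $p$. Let $f$ and $g$ be normalised cuspidal newforms of levels dividing $N$, characters $\varepsilon_f,\varepsilon_g$ and weights $k+2\neq k'+2$, where $k,k'\geq0$. Write $\alpha_f,\beta_f$ and $\alpha_g,\beta_g$ for the roots of their Hecke polynomials at $p$. A $p$-stabilisation is called \emph{noble} if the two roots differ and, in case its slope is maximal, the local Galois representation at $p$ is not a sum of two characters.

Fix a noble $p$-stabilisation of each form. Let $\FF$ and $\GG$ be the Coleman families through them, over affinoid discs $V_1\ni k$ and $V_2\ni k'$ in weight space $\WW$. On $X=V_1\times V_2\times\WW$ we have the family of Galois representations
\[
\Mbar=[M(\FF)^*\mathbin{\hat\otimes}M(\GG)^*](-\mathbf j),
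\]
where $\mathbf j$ is the universal character of $\WW$. The sheaf $\cS$ is $\HH^2$ of the Selmer complex of $\Mbar$, taken with unramified conditions away from $p$ and with the condition at $p$ given by the triangulation of $\FF$ (see \S\ref{sheaf}). We assume:
\begin{enumerate}
\item[(H1)] None of $\alpha_f\alpha_g$, $\alpha_f\beta_g$, $\beta_f\alpha_g$, $\beta_f\beta_g$ lies in $p^{\ZZ}$.
\item[(H2)] The character $\varepsilon_f\varepsilon_g$ is non-trivial.
\item[(H3)] If $f$ and $g$ have CM by the same field, then $p$ does not split in that field.
\end{enumerate}

\begin{theoremx}\label{main}
Assume {\rm(H1)--(H3)}. For all sufficiently small $V_1$ and $V_2$,
\[
\supp\cS\subset\{\bx\in X: L_p(\bx)=0\}.
\]
In particular, the restriction $\cS_{k'}$ of $\cS$ to $V_1\times\{k'\}\times\WW$ is supported on the zeros of $L_p$.
\end{theoremx}

The last assertion is the main theorem of \cite{GGX}. The hypotheses of that paper imply ours (\S\ref{hypotheses}): (H1) is their condition (NLZ), (H2) follows from their big image condition (BI), and (H3) follows from their assumption that both $p$-stabilisations of $g$ are noble. Their conditions ``flatness of inertia'' and ``minimally ramified'' are not needed. The three-variable inclusion is the case of their conjecture that concerns supports.

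Here is the argument. Suppose that $L_p(\bx)\neq0$, put $V=\Mbar_\bx$, and let $y\in\HH^1(\QQ,V)$ be the Beilinson--Flach class. A linear form on the fibre of $\cS$ at $\bx$ is a class $s\in\HH^1(\QQ,V^*(1))$, that is, an extension $U$ of $V$ by the cyclotomic character. The class $y$ lifts to a cocycle $\tilde y$ with values in $U$. Up to an Euler factor, $y$ is a norm from cyclic fields of prime conductor $\ell$, and global reciprocity turns this into a condition on $\tilde y$ at $\ell$. By Chebotarev's theorem we obtain $\tilde y(\tau)\in(\tau-1)U$ for a large set of Galois elements $\tau$. Multiplying $\tau$ by a commutator changes the left side and fixes the right side, unless $y=0$ or $s=0$.

Like \cite{GGX}, we take from \cite{LZ} the construction of the classes and the explicit reciprocity law. Beyond these inputs, the proof in \cite{GGX} has four parts. It builds an Euler system at all tame levels and applies Rubin's theorem \cite[Theorem 2.2.3]{Rubin}. It compares this system with a second one, coming from the other $p$-stabilisation of $g$, by means of Wach modules. It propagates (BI) along the family. Finally, it uses congruences modulo $p$ to show that inertia invariants commute with specialisation. We use none of these steps. Working with a single system also covers the twists $0\leq j\leq\min(k,k')$, where the two systems are proportional \cite[\S3.4]{BLLV}.

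The closest later work is that of Loeffler and Zerbes \cite{LZultra}, who prove a divisibility in the cyclotomic main conjecture for two non-ordinary forms. They carry the local condition at $p$ through Kolyvagin's construction, using Sweeting's ultrafilter patching and $p$-adic Hodge theory over infinite unramified extensions. We prove no divisibility, and need neither tool. The preprint \cite{HR} also weakens a big image hypothesis, namely the residual one that governs $\mu$-invariants.

\begin{remark}
Several ideas in \S\ref{reciprocity} have older sources. Steps 1 and 2 amount to computing a height pairing for a tamely ramified character, as in Mazur--Tate \cite{MT}, through a mixed extension, as in Nekov\'a\v{r} \cite{NekH}. That norms lie in the kernel of such a pairing is a familiar principle; see \cite{BD}. Gras \cite{Gras} has proposed using norm relations at auxiliary primes that do not split to study cyclotomic units. Prescribing Frobenius elements on Kummer extensions is standard \cite{Rubin}. The symmetric pairings that we must exclude are the analogue of the deficient points of Jacquinot and Ribet \cite{JR}, and Step 5 is an argument of Serre \cite{Serre}.
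\end{remark}

\subsection{Notation}\label{notation}

Fix a finite set $\Sigma$ of primes containing those dividing $Np$. For a finite set of primes $S$ and a number field $F$, let $G_{F,S}$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$, and put $G_S=G_{\QQ,S}$. We write $G_v\supset I_v$ for decomposition and inertia groups, $\Frob_\ell$ for an arithmetic Frobenius, and $\chi$ for the cyclotomic character, of Sen weight $1$. Put
\[
\Omega=\QQ\bigl(\mu_{p^\infty},\,v^{1/p^\infty}:v\in\Sigma\bigr).
\]
This field is Galois over $\QQ$ and abelian over $\QQ(\mu_{p^\infty})$.

Exhaust $\WW$ by affinoids $\WW_n$, each a union of $p-1$ discs containing all integer weights. Put $Y_n=V_1\times V_2\times\WW_n$, and let $M_n$ be the module of sections of $\Mbar$ over $Y_n$. A point of $X$ is written $\bx=(k_1,k_2,\eta)$. Its residue field is $K$, with ring of integers $\OO$, and
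\[
\Mbar_\bx=\rho_1\otimes\rho_2\otimes\eta^{-1},\qquad \rho_1=M(\FF_{k_1})^*,\quad\rho_2=M(\GG_{k_2})^*.
\]

All cohomology is continuous. Over an affinoid algebra, the cohomology of $G_\Sigma$ or $G_v$ on a finite projective module, and the cohomology of a $(\varphi,\Gamma)$-module, are computed by perfect complexes in degrees $[0,2]$ that commute with derived base change; see \cite[\S1]{Pot} and \cite[\S4.4]{KPX}. For a representation of $G_p$ the two kinds of cohomology agree \cite[Theorem 2.8]{Pot}.

\section{Families of Galois representations}

\subsection{Triangulations}

We take $V_1$ and $V_2$ small enough that the following hold.

\begin{itemize}
\item At every point, $\rho_1$ and $\rho_2$ are absolutely irreducible. This is true at $k$ and $k'$ by \cite{Ribet}, and is an open condition. Both representations are odd, and their determinants are trivial on $G_{\QQ(\mu_{Np^\infty})}$.
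\item The $(\varphi,\Gamma)$-module $\sF^oD_\FF$ of $M(\FF)^*$ is an extension
\[
0\to\sF^+D_\FF\to\sF^oD_\FF\to\sF^-D_\FF\to0
\]
of rank one modules attached to characters (\cite{Liu}, \cite[Theorem 6.3.2]{LZ}). On generators of $\sF^+$ and $\sF^-$, the operator $\varphi$ acts by $a_p(\FF)\varepsilon_f(p)^{-1}$ and $a_p(\FF)^{-1}$. Their Sen weights are $w_1$ and $0$, where $w_1$ is the analytic function equal to $k_1+1$ at integers $k_1$. The same holds for $\GG$, with weight $w_2$.
\item The functions $w_1$, $w_2$ and $w_1\pm w_2$ have no zeros. Here we use $k\neq k'$.
\end{itemize}
In particular $\rho_1$ is never a twist of $\rho_2^*$, so
\begin{equation}\label{noinv}
\HH^0(\QQ,\Mbar_\bx)=\HH^0(\QQ,\Mbar_\bx^*(1))=0\qquad\text{for all }\bx\in X.
\end{equation}

For $a,b\in\{+,-,o\}$ put $D^{ab}=(\sF^aD_\FF\mathbin{\hat\otimes}\sF^bD_\GG)(-\mathbf j)$, and write $D^{ab}_n$ for its restriction to $Y_n$. Then $D^{oo}$ is the $(\varphi,\Gamma)$-module of $\Mbar$, and there are exact sequences
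\begin{equation}\label{filtration}
0\to D^{+o}\to D^{oo}\to D^{-o}\to0,\qquad 0\to D^{-+}\to D^{-o}\to D^{--}\to0.
\end{equation}
Hypothesis (H1) is used, as in \cite{GGX}, to compute local cohomology.

\begin{lemma}\label{local}
For $V_1,V_2$ small enough and every $\bx\in Y_n$, the cohomology of $D^{ab}_\bx$ lies in degree $1$ and has dimension equal to the rank. Hence $\HH^2(\Qp,D_n^{ab})=0$ and $\HH^1(\Qp,D^{ab}_n)\otimes K=\HH^1(\Qp,D^{ab}_\bx)$.
\end{lemma}

\begin{proof}
By d\'evissage we may assume $a,b\in\{+,-\}$. Then $\varphi$ acts on a generator by a unit $\delta$ of $\OO(V_1\times V_2)$. Up to a power of $p$, the value $\delta(k,k')^{-1}$ is one of the products in (H1). After shrinking, $\delta$ therefore takes no value in $p^\ZZ$. Such a rank one module has $\HH^0=\HH^2=0$ and $\dim\HH^1=1$, whatever the action of $\Gamma$ \cite[Proposition 6.2.8]{KPX}. The last sentence follows by base change.
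\end{proof}

\subsection{The image of Galois}

We need only weak information about the image, and it can be read off from the Sen weights at each point. In this subsection we extend scalars to $\overline{\QQ}_p$.

\begin{lemma}\label{adjoint}
Let $\omega$ be a character of finite order with $\Hom_{G_\QQ}(\ad^0\rho_1,\ad^0\rho_2\otimes\omega)\neq0$. Then $\rho_1$ and $\rho_2$ are induced from imaginary quadratic fields, and $\omega$ is the product of the two quadratic characters.
\end{lemma}

\begin{proof}
The sets of weights $\{0,\pm w_1\}$ and $\{0,\pm w_2\}$ meet only in $0$, so a non-zero homomorphism has rank one. Since $\ad^0\rho_1$ is self-dual, there are characters $\theta_i\subset\ad^0\rho_i$ with $\theta_1\theta_2\omega=1$. By Schur's lemma $\theta_i\neq1$ and $\rho_i\otimes\theta_i\cong\rho_i$. So $\theta_i$ is quadratic, and $\rho_i$ is induced from a character of the field that $\theta_i$ cuts out.

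Suppose this field were real. Its only $\Zp$-extension would be the cyclotomic one, so the character would agree with its conjugate up to finite order. This would give $w_i=0$.
\end{proof}

\begin{proposition}\label{image}
The representation $V=\Mbar_\bx$ is absolutely irreducible unless $\rho_1$ and $\rho_2$ are induced from the same imaginary quadratic field. If it is absolutely irreducible, then:
\begin{enumerate}
\item[(a)] the image of $G_\QQ$ in $\mathrm{PGL}(V)$ is infinite;
\item[(b)] every $G_\QQ$-equivariant symmetric pairing $V\times V\to K(1)$ is zero;
\item[(c)] there exists $\tau\in G_\Omega$ with $\det(1-\tau\mid V)\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
A tensor product of semisimple representations in characteristic zero is semisimple, and $\End V=(1\oplus\ad^0\rho_1)\otimes(1\oplus\ad^0\rho_2)$. So the first claim is Lemma \ref{adjoint} with $\omega=1$. Part (a) holds because the Sen weights of $V$ are not all equal.

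For (b), let $\mu=\det\rho_1\cdot\det\rho_2\cdot\eta^{-2}$. This character is even, and
\[
\det V=\mu^2,\qquad \Sym^2V=\mu\oplus(\ad^0\rho_1\otimes\ad^0\rho_2\otimes\mu).
\]
A non-zero pairing is perfect, so $\mu^4=\chi^4$. Thus $\omega=\chi\mu^{-1}$ is odd and of finite order, and the pairing gives a non-zero map $\ad^0\rho_1\otimes\ad^0\rho_2\to\omega$. But then $\omega$ is even, by Lemma \ref{adjoint}.

Suppose that (c) fails, and consider the normal subgroup $B=G_{\Omega(\mu_N)}$ of $G_\QQ$. For $A_1,A_2\in\mathrm{SL}_2$ one has $\det(1-A_1\otimes A_2)=(\tr A_1-\tr A_2)^2$. Hence $\rho_1$ and $\rho_2$ have the same trace on $B$. Their restrictions to $B$ are semisimple by Clifford's theorem, so $\rho_1\cong\rho_2\cong\rho_2^*$ on $B$. Thus $V^B\neq0$, and by irreducibility $V$ factors through $\Gal(\Omega(\mu_N)/\QQ)$.

The commutators of this group lie in $J=\Gal(\Omega(\mu_N)/\QQ(\mu_{Np^\infty}))\subset\Zp(1)^\Sigma$. The abelian normal subgroup $J$ acts diagonalisably on $V$. Each $u\in J$ is conjugate to $u^{1+p}$, so its eigenvalues are roots of unity. Hence $J$ has finite image. A small open normal subgroup of the image of $G_\QQ$ meets this finite group trivially, so it is central, and consists of scalars. This contradicts (a).
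\end{proof}

\section{Beilinson--Flach classes}

Let $c>1$ be prime to $6Np$. For $m$ prime to $6cNp$, let
\[
\BF_m={}_c\BF^{[\FF,\GG]}_{m,1}\in\HH^1(\QQ(\mu_m),\Mbar)
\]
be the class of \cite[Theorem 5.4.2]{LZ}. Here cohomology over $X$ means analytic Iwasawa cohomology, which is the module of global sections of the corresponding coherent sheaf (see \cite[\S1]{Pot} and \cite[Theorem 4.4.8]{KPX}). For a prime $\ell\nmid6cNp$, define $Q_\ell\in\OO(X)$ by
\[
Q_\ell(\bx)=\ell^{\eta}\Bigl((\ell-1)\bigl(1-\varepsilon_f\varepsilon_g(\ell)\,\ell^{k_1+k_2-2\eta}\bigr)-\ell\det\bigl(1-\ell^{-1}\Frob_\ell\mid\Mbar_\bx\bigr)\Bigr),
\]
with characters written as exponents. We only use that $Q_\ell$ is analytic and that
\begin{equation}\label{euler}
-\ell^{-\eta}Q_\ell(\bx)\equiv\det(1-\Frob_\ell\mid\Mbar_\bx)\pmod{(\ell-1)\OO}.
\end{equation}
The next statement collects everything that we quote about these classes.

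\begin{theorem}[Loeffler--Zerbes]\label{input}
For $V_1$ and $V_2$ small enough, the following hold.
\begin{enumerate}
\item For any number field $F$ and finite place $w\nmid p$, every class in $\HH^1(F_w,\Mbar)$ is unramified, that is, inflated from $\HH^1(G_w/I_w,\Mbar^{I_w})$.
\item The classes $\cores^{\QQ(\mu_\ell)}_\QQ\BF_\ell$ and $Q_\ell\cdot\BF_1$ agree at the integer points $(k_1,k_2,j)$ with $k_1,k_2$ large and $0\leq j\leq\min(k_1,k_2)$.
\item If $\Mbar_\bx$ is absolutely irreducible, it contains a stable lattice $T$ such that $\BF_m(\bx)$ comes from $\HH^1(\QQ(\mu_m),T)$ for every $m$.
\item At each place above $p$, the image of $\BF_m$ in the cohomology of $D^{--}$ is zero.
\item The image of $\BF_1$ in $\HH^1(\Qp,D^{-o})$ comes from a class $z\in\HH^1(\Qp,D^{-+})$. There is an $\OO(X)$-linear map $\mathcal L\colon\HH^1(\Qp,D^{-+})\to\OO(X)$ with
\[
\mathcal L(z)(\bx)=\bigl(c^2-c^{2\eta-k_1-k_2}\,\varepsilon_f\varepsilon_g(c)^{-1}\bigr)L_p(\bx)\qquad\text{for all }\bx\in X.
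\]
\end{enumerate}
\end{theorem}

\begin{proof}
Unattributed references are to \cite{LZ}. Part (1) is Proposition 2.4.4. Part (2) is the norm relation for the classical classes (\S3.5; see also \cite[Proposition 5.6.1]{KLZ}), combined with the interpolation property in Theorem 5.4.2. Part (4) is Theorem 7.1.2. Part (5) is Theorems 7.1.4 and 7.1.5, with a unit absorbed into $\mathcal L$.

Part (3) is Theorem 8.1.4(ii) for classical forms, and the same estimate applies at any point. Indeed, fix a stable lattice $T_0$. Proposition 2.4.7 bounds the denominator of $\BF_m(\bx)$ in terms of $\eta$, the growth constant of Proposition 5.4.1, and the exponent of $\HH^0(\QQ(\mu_{mp^\infty}),\Mbar_\bx/T_0)$. The growth constant is uniform on $V_1\times V_2$. It is independent of $m$, since it comes from a congruence between integral classes through a map of coefficients that does not involve $m$. The last group lies in $\HH^0(\QQ^{\mathrm{ab}},\Mbar_\bx/T_0)$, which is finite by absolute irreducibility. So we may take $T=p^{-e}T_0$ for some $e$.
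\end{proof}

The norm relation extends to all points. This was shown in \cite{GGX} by a computation on modular curves; here it follows from density.

\begin{lemma}\label{norm}
For every $\bx\in X$ we have $\cores^{\QQ(\mu_\ell)}_\QQ\BF_\ell(\bx)=Q_\ell(\bx)\,\BF_1(\bx)$.
\end{lemma}

\begin{proof}
By \eqref{noinv}, $\RG(G_\Sigma,M_n)$ is represented by a complex $P^1\to P^2$ of finite projective modules. So $\HH^1(G_\Sigma,M_n)\subset P^1$, and $\HH^1(G_\Sigma,\Mbar_\bx)\subset P^1\otimes K$ for each $\bx\in Y_n$. By Theorem \ref{input}(1), the difference $\cores\BF_\ell-Q_\ell\BF_1$ defines an element of $P^1$. It vanishes at the points of Theorem \ref{input}(2), which are Zariski dense in the reduced affinoid $Y_n$. Hence it is zero.
\end{proof}

\section{Bounding the Selmer group}

\subsection{A reciprocity argument}\label{reciprocity}

In this subsection $K$ is any finite extension of $\Qp$.

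\begin{definition}
An \emph{auxiliary field} is a subfield $F\subset\QQ(\mu_\ell)$ of degree $p^r>1$, where $\ell\notin\Sigma$ is prime, such that every prime of $\Sigma$ splits completely in $F$.
\end{definition}

\begin{theorem}\label{abstract}
Let $V$ be an absolutely irreducible representation of $G_\Sigma$ over $K$ with properties {\rm(a)--(c)} of Proposition \ref{image}, and let $T\subset V$ be a stable lattice. Let $y\in\HH^1(G_\Sigma,V)$ and $s\in\HH^1(G_\Sigma,V^*(1))$ be orthogonal under the local Tate pairing at every prime of $\Sigma$. Suppose that, for all but finitely many auxiliary fields $F$, there is a class $y_F\in\HH^1(F,V)$ such that:
\begin{enumerate}
\item[(i)] $y_F$ comes from $\HH^1(F,T)$ and is unramified outside $\Sigma\cup\{\ell\}$;
\item[(ii)] $\cores^F_\QQ y_F=q_F\,y$, where $q_F\in\OO$ and $q_F\equiv\det(1-\Frob_\ell\mid V)\pmod{p^r}$;
\item[(iii)] $y_F$ is orthogonal to $s$ at every place of $F$ above $\Sigma$.
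\end{enumerate}
Then $y=0$ or $s=0$.
\end{theorem}

\begin{proof}
After scaling, we may regard $y$, $y_F$ and $s$ as classes with coefficients in $T$ and $T^*(1)$. The torsion subgroup of $\HH^1(\QQ,T)$ is the finite group $\HH^0(\QQ,V/T)$. Multiplying $y$ and all $y_F$ by its order, we may assume that (ii) holds integrally. The integral classes $y_F$ remain unramified outside $\Sigma\cup\{\ell\}$, because there $\HH^1(I_w,T)=\Hom(I_w,T)$ is torsion-free.

\medskip\noindent\emph{Step 1: lifting.} The class $s$ defines an extension of $G_\Sigma$-modules
\[
0\to\OO(1)\xrightarrow{\ \iota\ }U\to T\to0,
\]
whose connecting map is cup product with $s$, up to sign. Let $S\supset\Sigma$ be a finite set such that the $S$-class group of a number field $F$ is trivial. Class field theory identifies $\HH^2(G_{F,S},\OO(1))$, through the local invariants, with the elements of sum zero in $\bigoplus_{w\mid S}\OO$. Taking $F=\QQ$ and $S=\Sigma$, we find that $y$ lifts to $\HH^1(G_\Sigma,U)$. Fix a cocycle $\tilde y$ representing a lift.

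Now let $F$ be auxiliary, and choose such an $S$ containing $\ell$. The invariants of $s\cup y_F$ vanish above $\Sigma$ by (iii). They vanish outside $\Sigma\cup\{\ell\}$, where both classes are unramified. So the invariant at the unique place above $\ell$ vanishes too, and $y_F$ lifts to $\tilde y_F\in\HH^1(G_{F,S},U)$. By (ii),
\begin{equation}\label{defect}
\cores^F_\QQ\tilde y_F-q_F\,\tilde y=\iota(u)\qquad\text{for some }u\in\HH^1(G_S,\OO(1)).
\end{equation}

\medskip\noindent\emph{Step 2: reciprocity.} Let $\psi\in\HH^1(\QQ,\ZZ/p^r)$ be a character cutting out $F$. By the projection formula, cup product with $\psi$ kills all corestrictions from $F$, and all corestrictions from $F_v=F\otimes\QQ_v$ to $\QQ_v$. We claim that
\[
u\cup\psi\in\HH^2(\QQ,\OO/p^r(1))
\]
is locally trivial at every prime $v\neq\ell$.

If $v\in\Sigma$, then $\psi$ itself is trivial at $v$. Otherwise $U$, $F$ and $y_F$ are unramified at $v$. Unramified $\HH^1$ is right exact on unramified modules, so over $F_v$ we can write $\tilde y_F=b+\iota(a)$, with $b$ unramified and $a\in\HH^1(F_v,\OO(1))$. By \eqref{defect}, the local class $\iota(u-\cores a)=\cores b-q_F\tilde y$ is unramified. Since $\Hom(I_v,\OO(1))\to\Hom(I_v,U)$ is injective, $u-\cores a$ is unramified as well. Its cup product with the unramified class $\psi$ is zero, and so is $\cores a\cup\psi$. This proves the claim.

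The local invariants sum to zero, and $p$ is odd, so $u\cup\psi$ is also trivial at $\ell$. Applying $\iota$ and using \eqref{defect}, we get $q_F\,\tilde y\cup\psi=0$ in $\HH^2(\QQ_\ell,U/p^r)$. As $\psi$ is totally ramified at $\ell$, it identifies $U/p^r$ with $\HH^1(I_\ell,U/p^r)$. By the Hochschild--Serre spectral sequence, cup product with $\psi$ is therefore an isomorphism
\[
U/(p^r,\Frob_\ell-1)U=\HH^1(G_\ell/I_\ell,U/p^r)\xrightarrow{\ \sim\ }\HH^2(\QQ_\ell,U/p^r).
\]
Since $\tilde y$ is unramified at $\ell$, we conclude from (ii) that
\begin{equation}\label{frobenius}
\det(1-\Frob_\ell\mid V)\,\tilde y(\Frob_\ell)\in(\Frob_\ell-1)U+p^rU.
\end{equation}

\medskip\noindent\emph{Step 3: Chebotarev's theorem.} Let $\tau\in G_\Omega$ and $r\geq1$. Infinitely many primes $\ell$ have a Frobenius that agrees with $\tau$ on the field $\QQ(\mu_{p^r},v^{1/p^r}:v\in\Sigma)$, on $U/p^r$, and under the cocycle $\tilde y$ modulo $p^r$. For such a prime, $\ell\equiv1\pmod{p^r}$ and every $v\in\Sigma$ is a $p^r$-th power modulo $\ell$. So the subfield of degree $p^r$ in $\QQ(\mu_\ell)$ is auxiliary, and \eqref{frobenius} holds with $\tau$ in place of $\Frob_\ell$. Letting $r$ grow, and writing $U_K=U\otimes K$, we obtain
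\begin{equation}\label{key}
\tilde y(\tau)\in(\tau-1)U_K\qquad\text{for all }\tau\in G_\Omega\text{ with }\det(1-\tau\mid V)\neq0.
\end{equation}

\medskip\noindent\emph{Step 4: a commutator.} Fix $\tau$ as in (c). It acts trivially on $K(1)$ and has no non-zero fixed vector in $V$, so $(\tau-1)U_K\cap K(1)=0$.

Let $H\subset G_\QQ$ be the kernel of the action on $V\oplus K(1)$. The classes $y$ and $s$ restrict to $G_\QQ$-equivariant homomorphisms on $H$. An element $h\in H$ acts on $U$ by $e\mapsto e+\langle s(h),\bar e\rangle$, where $\bar e$ is the image of $e$ in $T$. Thus for $h_1,h_2\in H$,
\[
\tilde y(h_1h_2)=\tilde y(h_1)+\tilde y(h_2)+\langle s(h_1),y(h_2)\rangle.
\]
The commutator $\sigma=(h_2h_1)^{-1}h_1h_2$ acts trivially on $U$. It lies in $G_\Omega$, because $\Omega/\QQ(\mu_{p^\infty})$ is abelian. By the last formula,
\[
\tilde y(\sigma)=\langle s(h_1),y(h_2)\rangle-\langle s(h_2),y(h_1)\rangle\in K(1).
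\]
Now apply \eqref{key} to $\tau$ and to $\tau\sigma$. We find that $\tilde y(\sigma)=\tilde y(\tau\sigma)-\tilde y(\tau)$ lies in $(\tau-1)U_K$, and so it is zero. That is,
\begin{equation}\label{symmetry}
\langle s(h_1),y(h_2)\rangle=\langle s(h_2),y(h_1)\rangle\qquad\text{for all }h_1,h_2\in H.
\end{equation}

Suppose that $y|_H\neq0$. The $K$-span $Z$ of the pairs $(y(h),s(h))$ is a subrepresentation of $V\oplus V^*(1)$, and it surjects onto $V$ by irreducibility. Consider the equivariant pairing $((e_1,\xi_1),(e_2,\xi_2))\mapsto\langle\xi_1,e_2\rangle$ on $Z$. It is symmetric by \eqref{symmetry}. It depends on its second argument only through $e_2$, so it descends to a symmetric pairing $V\times V\to K(1)$. By (b) it vanishes, and hence $s|_H=0$.

\medskip\noindent\emph{Step 5: restriction to $H$ is injective.} Let $V'$ be $V$ or $V^*(1)$. It remains to show that $\HH^1(G_\QQ/H,V')=0$. The compact $p$-adic Lie group $G_\QQ/H$ has a faithful semisimple representation, so its Lie algebra $\mathfrak g$ is reductive. The $\mathfrak g$-module $V'$ is semisimple, and $(V')^{\mathfrak g}=0$ by irreducibility and (a). Such a module has $\HH^1(\mathfrak g,V')=0$ \cite[Theorem 10]{HS}. Finally, $\HH^1(G_\QQ/H,V')$ embeds in $\HH^1(\mathfrak g,V')$ \cite[V.2.4.10]{Lazard}.
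\end{proof}

\subsection{A vanishing result}

The local conditions that define $\cS$ over $Y_n$ are
\[
\Delta_v=\RG(G_v/I_v,M_n^{I_v})\quad(v\in\Sigma,\ v\neq p),\qquad\Delta_p=\RG(\Qp,D_n^{+o}),
\]
with their natural maps to $\RG(\QQ_v,M_n)$. For $\bx\in Y_n$, let $\cN_v\subset\HH^1(\QQ_v,\Mbar_\bx)$ be the image of $\HH^1(\Delta_v)$, and put
\[
\Sel_\bx=\bigl\{s\in\HH^1(G_\Sigma,\Mbar_\bx^*(1)):\loc_vs\perp\cN_v\text{ for all }v\in\Sigma\bigr\}.
\]
By Lemma \ref{local} and \eqref{filtration}, $\cN_p$ is the kernel of $\HH^1(\Qp,\Mbar_\bx)\to\HH^1(\Qp,D_\bx^{-o})$. For $v\neq p$ we never need to identify $\cN_v$, and this is why we need no hypothesis on inertia.

\begin{theorem}\label{vanishing}
If $V=\Mbar_\bx$ is absolutely irreducible and $L_p(\bx)\neq0$, then $\Sel_\bx=0$.
\end{theorem}

\begin{proof}
By (H2) we can choose $c$ with $\varepsilon_f\varepsilon_g(c)\neq1$, and so close to $1$ in $\Zp$ that the factor in Theorem \ref{input}(5) is non-zero at $\bx$. Then $\mathcal L(z)(\bx)\neq0$. By Lemma \ref{local}, $z(\bx)$ spans the line $\HH^1(\Qp,D_\bx^{-+})$. The same lemma and \eqref{filtration} identify this line with the kernel of
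\begin{equation}\label{line}
\HH^1(\Qp,D_\bx^{-o})\to\HH^1(\Qp,D_\bx^{--}).
\end{equation}
So the image of $y=\BF_1(\bx)$ spans this kernel. In particular $y\neq0$.

For an auxiliary field $F$ of conductor $\ell\nmid 6c$, put
\[
y_F=-\ell^{-\eta}\cores^{\QQ(\mu_\ell)}_F\BF_\ell(\bx).
\]
Condition (i) of Theorem \ref{abstract} holds by Theorem \ref{input}(1) and (3). Condition (ii) holds by Lemma \ref{norm} and \eqref{euler}.

Let $s\in\Sel_\bx$, and let $w$ be a place of $F$ above $v\in\Sigma$, so that $F_w=\QQ_v$. If $v\neq p$, then $\loc_vy$ and $\loc_wy_F$ are specialisations of classes with coefficients in $\Mbar$. They lie in $\cN_v$ by Theorem \ref{input}(1), so they are orthogonal to $s$. The local pairings of $y$ with $s$ sum to zero, so $y$ is orthogonal to $s$ at $p$ as well.

If $v=p$, the image of $\loc_wy_F$ lies in the kernel of \eqref{line}, by Theorem \ref{input}(4). Hence
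\[
\loc_wy_F\in K\cdot\loc_py+\cN_p,
\]
and this space is orthogonal to $s$. So (iii) holds. Proposition \ref{image} and Theorem \ref{abstract} now give $s=0$.
\end{proof}

\section{The Selmer sheaf}\label{sheaf}

\subsection{Its fibres}

As in \cite[\S1.5]{Pot} and \cite{GGX}, the coherent sheaf $\cS$ is given by $\cS(Y_n)=\HH^2(C_n)$, where
\[
C_n=\Cone\Bigl(\RG(G_\Sigma,M_n)\oplus\bigoplus_{v\in\Sigma}\Delta_v\to\bigoplus_{v\in\Sigma}\RG(\QQ_v,M_n)\Bigr)[-1].
\]
The archimedean place contributes nothing. Replacing each $\Delta_v$ by $0$ defines the compactly supported cohomology $\RG_c(M_n)$. It is perfect in degrees $[0,3]$ and commutes with derived base change.

\begin{proposition}\label{fibre}
For every $\bx\in Y_n$, the fibre $\cS(Y_n)\otimes K$ is dual to $\Sel_\bx$.
\end{proposition}

\begin{proof}
We have $\HH^2(\Delta_v)=0$ for all $v$. For $v\neq p$ this holds because $G_v/I_v\cong\widehat\ZZ$, and for $v=p$ it is Lemma \ref{local}. The exact triangle $\RG_c(M_n)\to C_n\to\bigoplus_v\Delta_v$ therefore gives
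\[
\cS(Y_n)=\coker\Bigl(\bigoplus_{v\in\Sigma}\HH^1(\Delta_v)\to\HH^2_c(M_n)\Bigr).
\]
By Poitou--Tate duality \cite[Chapter 5]{Nek}, $\HH^i_c(\Mbar_\bx)$ is dual to $\HH^{3-i}(G_\Sigma,\Mbar_\bx^*(1))$, and the boundary map $\HH^1(\QQ_v,\Mbar_\bx)\to\HH_c^2(\Mbar_\bx)$ is the transpose of $\loc_v$. By \eqref{noinv}, $\HH^3_c$ vanishes at every point. So $\HH^3_c(M_n)=0$, and $\HH^2_c(M_n)\otimes K=\HH^2_c(\Mbar_\bx)$. Tensor products are right exact, so the fibre is the cokernel of $\bigoplus_v\cN_v\to\HH^2_c(\Mbar_\bx)$. Its dual is $\Sel_\bx$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Theorem \ref{vanishing}, Proposition \ref{fibre} and Nakayama's lemma show that
\begin{equation}\label{pointwise}
L_p(\bx)=0\quad\text{for every }\bx\in\supp\cS\text{ at which }\Mbar_\bx\text{ is absolutely irreducible.}
\end{equation}
Unless $f$ and $g$ have CM by the same field, $\Mbar$ is absolutely irreducible at $(k,k',0)$ by Proposition \ref{image}. This condition is open in $(k_1,k_2)$ and independent of $\eta$. It therefore holds on all of $X$ once $V_1$ and $V_2$ are small, and the theorem follows. The case of a common CM field is deduced from \eqref{pointwise} in \S\ref{CM}. \qed

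\appendix

\section{Comparison of hypotheses}

\subsection{The hypotheses of Graham, Gulotta and Xu}\label{hypotheses}

Their condition (NLZ) at $(f,g)$ is (H1), since $\alpha_f^{-1}\varepsilon_f(p)=p^{-k-1}\beta_f$.

Their condition (BI) asks for $\sigma\in G_{\QQ(\mu_{p^\infty})}$ such that $\sigma-1$ has one-dimensional cokernel on $\Mbar_\bx$. The product of the two determinant pairings is a perfect symmetric form on $\Mbar_\bx$. If $\varepsilon_f\varepsilon_g=1$, then $\sigma$ preserves this form and has determinant $1$. But $\sigma-1$ has even rank for every $\sigma\in\mathrm{SO}_4$. So (BI) implies (H2).

If $g$ has CM by a field in which $p$ splits, then $g$ is ordinary and its local representation at $p$ is a sum of two characters. Its $p$-stabilisation of slope $k'+1$ is then not noble. So (H3) holds when both $p$-stabilisations of $g$ are noble.

Finally, shrinking $V_2$ does not change $\cS_{k'}$. Hence Theorem \ref{main} contains the main theorem of \cite{GGX}.

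\subsection{A common CM field}\label{CM}

The proof in \cite{GGX} uses that $\Mbar_\bx$ is absolutely irreducible, but the statement does not exclude a common CM field, so we treat this case too. Suppose that $f$ and $g$ both have CM by $L$. The discriminant of $L$ divides $N$, so $p$ is inert in $L$ by (H3). We show that the reducible points are too few to matter.

\medskip\noindent\emph{The reducible points have codimension two.} For each of the finitely many quadratic fields $L'$ unramified outside $Np$, the set of $k_1\in V_1$ at which $\rho_1$ is induced from $L'$ is Zariski closed: it is cut out by the traces of the elements outside $G_{L'}$. It is a proper subset. For $L'\neq L$ it omits $k$, as $f$ has only one CM field. For $L'=L$ it omits all large integers $k_1$, since the slope of $\FF$ is bounded, whereas a $p$-stabilised form with CM by $L$ has slope $(k_1+1)/2$. These sets are therefore finite, and the same holds for $\GG$. After shrinking, Proposition \ref{image} shows that $\Mbar_\bx$ is absolutely irreducible outside $X_0=\{k\}\times\{k'\}\times\WW$.

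\medskip\noindent\emph{The support is locally cut out by one equation.} Let $v\neq p$, and let $\Phi\in G_v$ lift Frobenius. By the monodromy theorem in families \cite[Lemma 7.8.14]{BC}, an open subgroup of $I_v$ acts on $M(\FF)$ through the exponential of a nilpotent operator. If that operator were non-zero, the eigenvalues of $\Phi$ would have ratio $v$. Then $v\tr(\Phi)^2=(v+1)^2\det\Phi$ on $V_1$, and in particular at $k$. This is impossible: the representation of $f$ is induced from an algebraic Hecke character, so the two eigenvalues have the same complex absolute value. Thus $I_v$ acts through a finite quotient on $M(\FF)$, and likewise on $M(\GG)$. Hence $M_n^{I_v}$ is a direct summand of $M_n$.

It follows that $C_n$ is perfect, and that each specialised local condition is injective on $\HH^0$. By \eqref{noinv} and duality, the derived fibres of $C_n$ have cohomology only in degrees $1$ and $2$. The Euler characteristics of $\RG(G_\Sigma,\Mbar_\bx)$, $\RG(\Qp,D^{+o}_\bx)$ and $\RG(\Qp,\Mbar_\bx)$ are $-2$, $-2$ and $-4$, by Tate's formula and Lemma \ref{local}. Those of the terms at $v\neq p$ are $0$. So $C_n$ has Euler characteristic $0$, and $\cS$ is locally the cokernel of a square matrix. Its support is the zero locus of the determinant.

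\medskip
Every irreducible component of $\supp\cS\cap Y_n$ therefore has codimension at most one, and none lies in $X_0$. By \eqref{pointwise}, $L_p$ vanishes on a dense open subset of each component, and hence on all of $\supp\cS$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{BLLV19}

\bibitem[AI21]{AI} F.~Andreatta and A.~Iovita, \emph{Triple product $p$-adic $L$-functions associated to finite slope $p$-adic families of modular forms}, with an appendix by E.~Urban, Duke Math. J. \textbf{170} (2021).

\bibitem[BC09]{BC} J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BD94]{BD} M.~Bertolini and H.~Darmon, \emph{Derived heights and generalized Mazur--Tate regulators}, Duke Math. J. \textbf{76} (1994).

\bibitem[BLLV19]{BLLV} K.~B\"uy\"ukboduk, A.~Lei, D.~Loeffler and G.~Venkat, \emph{Iwasawa theory for Rankin--Selberg products of $p$-non-ordinary eigenforms}, Algebra Number Theory \textbf{13} (2019), 901--941.

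\bibitem[GGX19]{GGX} A.~Graham, D.~R.~Gulotta and Y.~Xu, \emph{Bounding Selmer groups for the Rankin--Selberg convolution of Coleman families}, arXiv:1905.08002.

\bibitem[Gra23]{Gras} G.~Gras, \emph{The Chevalley--Herbrand formula and the real abelian Main Conjecture}, J. Number Theory \textbf{248} (2023).

\bibitem[HR]{HR} \emph{Higher-rank Euler system arguments without big-image hypotheses}, preprint, arXiv:2612.43967.

\bibitem[HS53]{HS} G.~Hochschild and J.-P.~Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953).

\bibitem[JR87]{JR} O.~Jacquinot and K.~Ribet, \emph{Deficient points on extensions of abelian varieties by $\mathbf G_m$}, J. Number Theory \textbf{25} (1987).

\bibitem[KPX14]{KPX} K.~Kedlaya, J.~Pottharst and L.~Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[KLZ17]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017).

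\bibitem[Laz65]{Lazard} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965).

\bibitem[LLZ14]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. \textbf{180} (2014).

\bibitem[Liu15]{Liu} R.~Liu, \emph{Triangulation of refined families}, Comment. Math. Helv. \textbf{90} (2015).

\bibitem[LZ16]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes in Coleman families}, Res. Math. Sci. \textbf{3} (2016), no.~29.

\bibitem[LZ25]{LZultra} D.~Loeffler and S.~L.~Zerbes, \emph{Ultra-Kolyvagin systems and non-ordinary Selmer groups}, arXiv:2511.08793.

\bibitem[MT87]{MT} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987).

\bibitem[Nek93]{NekH} J.~Nekov\'a\v{r}, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. \textbf{108}, Birkh\"auser, 1993.

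\bibitem[Nek06]{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Pot13]{Pot} J.~Pottharst, \emph{Analytic families of finite-slope Selmer groups}, Algebra Number Theory \textbf{7} (2013).

\bibitem[Rib77]{Ribet} K.~Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. \textbf{601}, Springer, 1977.

\bibitem[Rub00]{Rubin} K.~Rubin, \emph{Euler systems}, Ann. of Math. Studies \textbf{147}, Princeton University Press, 2000.

\bibitem[Ser71]{Serre} J.-P.~Serre, \emph{Sur les groupes de congruence des vari\'et\'es ab\'eliennes II}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971).

\bibitem[Urb14]{Urban} E.~Urban, \emph{Nearly overconvergent modular forms}, Iwasawa Theory 2012, Springer, 2014.

\end{thebibliography}

\end{document}
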